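# A short proof of the classification of parametric Heun-to-hypergeometric reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidunas and Filipuk determined the possible cross-ratios and exponent differences of Heun equations that are parametric pull-backs of hypergeometric equations. Their proof rests on computing 48 Belyi maps, of degree up to 12. We show that the cross-ratio satisfies a linear and a quadratic equation whose coefficients are explicit in the ramification indices. Both come from three terms of one Laurent expansion. The theorem follows by substitution, and the whole proof can be checked by hand.

## 1. The theorem

Let $E$ be a hypergeometric equation, singular at $z=0,1,\infty$. Let $H$ be a Heun equation, singular at $x=0,1,t,\infty$. We call $H$ a *pull-back* of $E$ if its solutions are $\theta(x)\,y(\varphi(x))$, where $y$ runs over the solutions of $E$, $\varphi$ is rational, and $\theta$ is a product of powers of rational functions.

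Call a point *ordinary* for an equation if some ratio of two solutions is a local coordinate there. As in [VF1, VF2], a pull-back is *parametric* if at least one exponent difference of $E$ is a free parameter. It is understood that, for generic parameters, none of $0,1,t,\infty$ is ordinary for $H$. Put $\omega=\exp(2\pi\mathrm i/3)$ and

$$\tau=t(1-t),\qquad j=\frac{256\,(t^2-t+1)^3}{t^2(t-1)^2}=\frac{256\,(1-\tau)^3}{\tau^2}.$$

**Theorem** ([VF1, Theorem 2.1]). *Let $H$ be a parametric pull-back, or a specialization of one, of a hypergeometric equation whose projective monodromy is neither cyclic nor dihedral. Then one of the following holds. Exponent differences are taken up to order and sign, and $\alpha,\beta$ are complex numbers.*

- (i) *$j=1728$, and two exponent differences are equal.*
- (ii) *$j=0$, and three exponent differences are equal.*
- (iii) *$j=35152/9$, and the differences are $(1/2,\alpha,2\alpha,\beta)$.*
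- (iv) *$j=1556068/81$, and the differences are $(\alpha,2\alpha,\beta,2\beta)$ or $(\alpha,3\alpha,\beta,3\beta)$.*
- (v) *The differences and $j$ are those of a row of Table 1 or Table 2.*
- (vi) *Up to complex conjugation of $j$, the differences and $j$ are*

$$(\tfrac12,\tfrac14,\alpha,4\alpha),\quad \frac{(1+\mathrm i)^{12}(3-2\mathrm i)^3}{(2-\mathrm i)^2},\qquad\text{or}\qquad(\tfrac12,\tfrac13,\alpha,6\alpha),\quad -\frac{16\,\omega\,(1-2\omega)^3(7+6\omega)^3}{(1+2\omega)^6(3+2\omega)^2}.$$

Only the first three columns of the tables belong to the statement. The others record the proof. The labels are those of [VF1], with $\alpha$ rescaled in some rows.

**Table 1.**

| Label | Differences | $j$ | $\delta$ | $U$ | $V$ | $t$ |
|---|---|---|---|---|---|---|
| P25 | 1/2, 2/3, 2α, 3α | $2^43^37^3/5^2$ | 1/6 | 5/2 | −3/2 | 4/5 |
| P26 | 1/3, α, 2/3, 5α | $13^337^3/(3^45^4)$ | 1/6 | 50/11 | 14/11 | 9/25 |
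| P27 | 1/2, 1/4, 2α, 3α | $6481^3/(3^85^2)$ | 1/4 | 40/21 | 41/21 | −1/80 |
| P28 | 1/3, α, 4α, 5α | $6481^3/(3^85^2)$ | 1/6 | 162/55 | 158/55 | 1/81 |
| P29 | 2/3, α, 2α, 5α | $2^67^397^3/(3^65^4)$ | 1/6 | 189/22 | 161/22 | 2/27 |
| P30 | 1/2, 1/3, 3α, 4α | $2^4757^3/(3^67^2)$ | 1/6 | 14/5 | 13/5 | 1/28 |
| P31 | 1/2, α, 2/3, 4α | $7^3127^3/(2^23^65^2)$ | 1/6 | 16/5 | 11/5 | 5/32 |
| P32 | 1/3, 2α, 3α, 5α | $7^3127^3/(2^23^65^2)$ | 1/6 | 64/11 | −4 | 27/32 |
| P33 | 1/2, α, 3α, 5α | $7^32287^3/(2^63^25^6)$ | 1/6 | 64/11 | 61/11 | 3/128 |
| P34 | 1/5, α, 2α, 3α | $7^32287^3/(2^63^25^6)$ | 3/10 | 125/76 | −131/76 | 128/125 |
| P35 | 1/3, α, 2α, 7α | $4993^3/(2^23^87^4)$ | 1/6 | 405/26 | 85/26 | 32/81 |
| P36 | 1/2, 1/3, 2α, 5α | $19^31459^3/(2^43^65^67^2)$ | 1/6 | 189/22 | 61/22 | 64/189 |

**Table 2.**

| Label | Differences | $j$ | $\delta$ | $c_1=c_2$ | $c_3$ | $\tau$ |
|---|---|---|---|---|---|---|
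| P37 | 2α, 2α, 1/2, 1/2 | $2^33^311^3$ | 1/4 | §4.4 | | −1/32 |
| P38 | 1/2, 1/2, 3α, 3α | $2^43^35^3$ | 1/6 | 3/8 | 6 | 1/16 |
| P39 | 1/4, 1/4, 3α, 3α | $2^2193^3/3$ | 1/4 | −3/64 | 9 | −1/192 |
| P40 | 1/3, 1/3, 4α, 4α | $2^753^3/3^3$ | 1/6 | 4/27 | 8 | 1/54 |
| P42 | 2α, 2α, 1/2, α | $2^417^3$ | 3/10 | §4.4 | | −1/16 |
| P43 | α, α, 5α, 5α | $2^{14}31^3/5^3$ | 1/6 | 2/25 | 10 | 1/125 |
| P44 | 1/4, 1/4, α, 5α | $2^23^313^3/5^4$ | 1/4 | 27/64 | 27/25 | 25/64 |
| P45 | 1/2, 1/2, α, 5α | $-2^4109^3/5^6$ | 1/6 | 5/8 | 2/25 | 125/16 |
| P46 | α, α, 1/5, 4α | $-2^4109^3/5^6$ | 3/10 | 3/2 | 24/125 | 125/16 |
| P47 | 1/2, 1/2, 1/3, 4α | $-2^519^3/3^6$ | 1/6 | 1/2 | 4/27 | 27/8 |
| P48 | 1/2, 1/2, α, 3α | $2\cdot47^3/3^8$ | 1/4 | 9/16 | 8/9 | 81/128 |
| P49 | α, α, 1/3, 8α | $2\cdot47^3/3^8$ | 1/6 | 15/32 | 20/27 | 81/128 |
| P50 | α, α, 1/3, 2α | $-2^6239^3/3^{10}$ | 5/12 | §4.4 | | 243/4 |
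| P56 | 1/3, 1/3, α, 7α | $-2^{11}11^3/(3^37^4)$ | 1/6 | 16/27 | 16/49 | 49/27 |
| P57 | α, α, 1/2, 7α | $5^343^3/(2^67^3)$ | 1/6 | 16/49 | 7/8 | 128/343 |
| P58 | α, α, 1/2, 3α | $-269^3/(2^{10}3^5)$ | 3/10 | 64/45 | 27/40 | 512/243 |
| P59 | 1/3, 1/3, 1/2, 5α | $71^3/(2^43^35)$ | 1/6 | 8/27 | 5/8 | 64/135 |

### Earlier work

Kuiken [Ku] found the quadratic reductions, and Maier [Ma] classified those without a prefactor. The proof of the theorem in [VF1] inspects the classification in the companion paper [VF2]. That paper lists the branching patterns, computes 48 Belyi maps, and shows that the other patterns are not realized.

Of these maps, 38 occur in Herfurtner's classification of elliptic surfaces with four singular fibres [He]. Movasati and Reiter [MR] derived the corresponding Heun equations. Van Hoeij and Vidunas [HV] later gave a faster algorithm for such maps, which still solves a polynomial system for each pattern. I know of no earlier proof that avoids computing the maps.

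### What is new

The Proposition in §3 gives two closed equations for $t$, valid in every degree. They replace both the computation of the maps and the separate non-existence proofs. Besides $x^2$, the only maps we write down are $x^4$, $4x^3-3x^4$ and Chebyshev polynomials. We use the Riemann–Hurwitz formula and the local theory of regular singular points, and no result of the papers above.

Some ingredients are known. The counting in §2 follows [VF2]. The differential $d\varphi^2/(\varphi(\varphi-1))$ appears in Mulase and Penkava [MP], and Dremov [Dr] used it to compute Belyi maps. Taking logarithmic derivatives and expanding at a pole is a standard device; see [HV, §2].

The theorem is a necessary condition. Its converse is a separate statement [VF1, Appendix C] and is not treated here.

## 2. Reduction to a Belyi map

The conclusion is a closed condition on $t$ and the exponent differences, so it suffices to treat generic parameters. We may therefore assume that the exponent difference $\alpha$ of $E$ at $\infty$ is irrational. Let $S$ be the set of the four singular points of $H$, and let $D=\deg\varphi$. "Index" means ramification index of $\varphi$.

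Neither $0$ nor $1$ is ordinary for $E$, since the monodromy is not cyclic. The differences at $0$ and $1$ are not both $\pm1/2$, since two involutions generate a dihedral group.

If $f$ is a ratio of solutions of $E$, then $f\circ\varphi$ is one for $H$. Exponent differences are thus multiplied by the index, and:

- Above an ordinary point of $E$, exactly the unramified points are ordinary.
- A point of index $d$ above $0$, $1$ or $\infty$ is ordinary exactly when $d\ge2$ and the difference of $E$ at its image is $\pm1/d$.

In particular, all poles of $\varphi$ lie in $S$. Suppose there are $N_0$ ordinary points above $0$, of common index $k$, and $N_1$ above $1$, of common index $l$. Then $N_0+N_1\le D/2+D/3<D$.

By Riemann–Hurwitz, the number of points above $\{0,1,\infty\}$ is $D+2+R$, where $R$ is the total ramification elsewhere. If $R>0$, some point of $S$ lies outside these three fibres. They then contain at most $N_0+N_1+3\le D+2$ points, a contradiction. Hence $R=0$, the set $S$ lies in the three fibres, and

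$$N_0+N_1=D-2. \tag{1}$$

If $D=2$, then $\varphi$ is $x^2$ up to Möbius transformations, with $S=\{0,\infty,1,-1\}$. This is case (i).

Let $D\ge3$. Exchanging $z=0$ and $z=1$ if necessary, assume that $N_0\ge1$, and that $k\le l$ if also $N_1\ge1$. We make two normalizations.

- If $N_1=0$, then $k(D-2)\le D$, so $D\le4$. Write $\beta$ for the difference of $E$ at $1$, and put $l=6$. (Any $l>D$ would do.)
- If $k=l$, then $k\ge3$. Replace $\varphi$ by $(2\varphi-1)^2$ and $(k,l,\alpha)$ by $(2,k,\alpha/2)$. This merges the fibres above $0$ and $1$ into the new fibre above $1$, and doubles the pole orders. The new zeros are double and lie outside $S$. Equation (1) holds for the new map.

We have reached the following situation.

> **(∗)** The map $\varphi$ is unramified outside the fibres above $0,1,\infty$, and $2\le k<l$. The four points of $S$ are exactly the poles, the points above $0$ of index $\ne k$, and the points above $1$ of index $\ne l$.

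At a point of index $d$, the exponent difference of $H$ is $d/k$ above $0$, $d/l$ above $1$ (or $d\beta$ if $N_1=0$), and $d\alpha$ above $\infty$. We call the list of the four differences the *pattern*. Its fractions are left unreduced, so that they show the indices.

## 3. Two equations for the cross-ratio

Order $S$ in any way as $x_1,x_2,x_3,x_4$. Let $t$ be the value of $x_3$ in the coordinate where $(x_1,x_2,x_4)=(0,1,\infty)$. The number $j$ does not depend on the order.

Let $m_i$ be the order of the pole of $\varphi$ at $x_i$, with $m_i=0$ if $x_i$ is not a pole. Put

$$\delta=1-\frac1k-\frac1l>0.$$

If $x_i$ has index $d$, let $e_i$ be $d/k$, $d/l$ or $d\delta$, according as $\varphi(x_i)$ is $0$, $1$ or $\infty$. Thus *the $e_i$ are obtained from the pattern by substituting $\alpha=\delta$ and $\beta=1/6$*. They are positive, and $e_i\ne1$ at non-poles.

**Proposition.** *Assume* (∗). *Let $x_4$ be a pole, and write $m=m_4$ and $e=e_4$. Then $e_1+e_2+e_3+e_4=2$, and the following hold.*

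**(L)** *If $x_3$ and $x_4$ both have index at least $2$, then*

$$(1-2t)\,U=V,$$

*where $\nu_i=m_i^2/(1+e_i)$ and*

$$U=\nu_4(1-e_3)-\nu_3(1-e_4),\qquad V=m_1^2-m_2^2+(e_1-e_2)(\nu_3+\nu_4).$$

**(Q)** *If $m\ge3$, then*

$$c_1t+c_2(1-t)=c_3\,t(1-t),$$

*where $\rho_i=m_i/m$ and*

$$c_i=\begin{cases}(1-e_i)\big((e+4)e_i+e-2\big)&\text{if $x_i$ is not a pole},\\[2pt](1+\rho_i)\big((5e+2)\rho_i+e-2\big)&\text{if $x_i$ is a pole}.\end{cases}$$

**Proof.** Use any coordinate with $x_4=\infty$. Sums run over $i=1,2,3$. Put

$$P=\prod(x-x_i)=x^3-s_1x^2+s_2x-s_3,\qquad P_i=P'(x_i),\qquad \kappa_i=1-e_i,$$

$$g^2=\frac{\varphi'^2}{\varphi(\varphi-1)},\qquad F=Pg^2.$$

The rational function $g^2$ has order $d-2$ at a point of index $d$ above $0$ or $1$. If $d=1$, that point is a root of $P$. At a finite pole $x_i$ of $\varphi$ we have $g^2\sim m_i^2/(x-x_i)^2$, and at infinity $g^2\sim m^2/x^2$. There are no other zeros or poles. Hence, for some constant $\lambda$,

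$$F=m^2x+\lambda+\sum\frac{m_i^2P_i}{x-x_i}. \tag{2}$$

We also have

$$\frac{g'}g+\sum\frac{\kappa_i}{x-x_i}=\Big(\frac12-\frac1k\Big)\frac{\varphi'}{\varphi}+\Big(\frac12-\frac1l\Big)\frac{\varphi'}{\varphi-1}. \tag{3}$$

Indeed, both sides are rational, vanish at infinity, and have only simple poles. At a point of index $d$ above $0$, $1$ or $\infty$, both have residue $d/2-d/k$, $d/2-d/l$ or $-d\delta$, respectively.

Near infinity take the branch $g=\frac mx(1+g_1x^{-1}+g_2x^{-2}+\cdots)$, so that

$$g'/g=-x^{-1}-g_1x^{-2}-(2g_2-g_1^2)x^{-3}+\cdots.$$

Since $1/\varphi=O(x^{-m})$, both $\varphi'/\varphi$ and $\varphi'/(\varphi-1)$ equal $g+O(x^{-m-1})$. So the right side of (3) is $\delta g+O(x^{-m-1})$, and *the unknown map drops out of the first $m$ coefficients*.

Put $p_n=\sum\kappa_ix_i^n$ and $K=1+e$. Since $\delta m=e$, the coefficients of $x^{-1},x^{-2},x^{-3}$ in (3) give

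$$p_0=K,\qquad p_1=Kg_1\quad(m\ge2),\qquad p_2+g_1^2=(K+1)g_2\quad(m\ge3). \tag{4}$$

The first equation says that $e_1+e_2+e_3+e_4=2$.

*Proof of* (L). Translate so that $x_3=0$. The constant term of $Pg^2$ at infinity is $\lambda=m^2(2g_1-x_1-x_2)$. By the first two equations of (4), this becomes

$$-\lambda=\nu_4\big[(1-e_3)(x_1+x_2)+(e_1-e_2)(x_1-x_2)\big]. \tag{5}$$

Let $\lambda_0$ be the constant term of the Laurent series of $F$ at $0$. We claim that

$$-\lambda_0=\nu_3\big[(1-e_4)(x_1+x_2)-(e_1-e_2)(x_1-x_2)\big]. \tag{6}$$

If $x_3$ is not a pole, then $g^2$ is holomorphic there, because the index is at least $2$. So $F(0)=0$, and both sides of (6) vanish.

If $x_3$ is a pole, use the involution $\iota(x)=x_1x_2/x$. It exchanges $x_1$ with $x_2$ and $x_3$ with $x_4$, and it preserves $dx^2/P$. Replacing $\varphi$ by $\varphi\circ\iota$ therefore replaces $F$ by $F\circ\iota$, and turns (5) into (6).

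By (2), $\lambda_0-\lambda=-(m_1^2-m_2^2)(x_1-x_2)$. Subtracting (6) from (5) now gives $U(x_1+x_2)=V(x_2-x_1)$. This is (L), since $1-2t=(x_1+x_2)/(x_2-x_1)$.

*Proof of* (Q). Translate instead so that $p_1=0$, which is possible since $p_0\ne0$. Then $g_1=0$ and $g_2=p_2/(K+1)$. Comparing coefficients of $x^{-1}$ in (2) gives

$$\sum\rho_i^2P_i=s_2+\frac{2p_2}{K+1}. \tag{7}$$

From $P_i=3x_i^2-2s_1x_i+s_2$, and from $P_h+P_i=(x_h-x_i)^2$ for $h\ne i$, we get

$$\sum\kappa_iP_i=3p_2+Ks_2,\qquad \sum\kappa_i(K-\kappa_i)P_i=\sum_{h<i}\kappa_h\kappa_i(x_h-x_i)^2=Kp_2.$$

Take $K(K+1)$ times the first identity minus $K+3$ times the second, and use (7):

$$\sum\kappa_i\big((K+3)\kappa_i-2K\big)P_i=K^2\big((K+1)s_2+2p_2\big)=K^2(K+1)\sum\rho_i^2P_i.$$

Thus $\sum c_iP_i=0$, where

$$c_i=(e+1)^2(e+2)\rho_i^2+(1-e_i)\big((e+4)e_i+e-2\big).$$

At a non-pole, $\rho_i=0$. At a pole, $e_i=e\rho_i$, so $c_i=(5e+2)\rho_i^2+6e\rho_i+e-2$, which factors as stated. Finally, $(P_1:P_2:P_3)=(t:1-t:t^2-t)$. ∎

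## 4. Proof of the theorem

### 4.1. Three rules

Call two points of $S$ *alike* if they lie in the same fibre and have the same index. Alike points have equal exponent differences.

**(a)** *Let $x_3,x_4$ be poles of the same order $m\ge2$. If $x_1,x_2$ are both poles or both non-poles, then $e_1=e_2$. If only $x_1$ is a pole, then $e_2=m_1/m$.*

Here $U=0$, so $V=0$. Multiplying by $\delta^2(1+e)$ gives

$$(1+e)\,\delta^2(m_1^2-m_2^2)+2e^2(e_1-e_2)=0.$$

In the first case, the left side is $e_1-e_2$ times a positive number. In the second it equals $(e_1+2e)(e_1-ee_2)$, because $e_1+e_2+2e=2$. So $e_2=e_1/e=m_1/m$.

**(b)** *Suppose that $x_1,x_2$ are alike, that $x_3,x_4$ have index at least $2$ and are not alike, and that $x_4$ is a pole. Then* (i) *holds.*

Here $V=0$. If $x_3$ is not a pole, then $U=\nu_4(1-e_3)\ne0$. If it is, then $U=(m_4^2-m_3^2)/((1+e_3)(1+e_4))\ne0$. Hence $t=1/2$ and $j=1728$.

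**(c)** *If $x_1,x_2,x_3$ are alike and $x_4$ is a pole of order at least $3$, then* (ii) *holds.*

Here $e-2=-3e_1$. The common value of the $c_i$ is therefore $(e+1)e_1(1-e_1)$ for non-poles and $2(e+1)\rho_1(1+\rho_1)$ for poles. It is nonzero, so (Q) gives $\tau=1$ and $j=0$.

### 4.2. The patterns

Below, a superscript $a$ marks a pattern excluded by rule (a). A superscript $b$ or $c$ marks one for which that rule proves the theorem.

**Case $N_1=0$.** Here $k(D-2)\le D$. The fibres above $1$ and $\infty$ both lie in $S$, so we may exchange them. The patterns are:

- $k=2$, $D=3$: $(1/2,\beta,2\beta,3\alpha)$.
- $k=3$, $D=3$: $(\beta,\alpha,2\beta,2\alpha)$ and $(\beta,\beta,\beta,3\alpha)^c$.
- $k=2$, $D=4$: $(\beta,\alpha,3\beta,3\alpha)$, $(2\beta,2\alpha,2\beta,2\alpha)$, $(\beta,3\beta,2\alpha,2\alpha)^a$ and $(\beta,\beta,2\beta,4\alpha)^b$.

**Case $N_1\ge1$, $k\ge3$.** Here $D\ge l\ge4$, and (1) gives $D-2\le D/3+D/4$. So $D=l=4$ and $k=3$. The pattern is $(\alpha,\alpha,1/3,2\alpha)$, which is treated in §4.4.

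**Case $N_1\ge1$, $k=2$.** Let $r=D-2N_0$ and $s=D-lN_1$. These are the sums of the indices of the points of $S$ above $0$ and above $1$. By (1),

$$r+s+(l-2)N_1=4,\qquad D=lN_1+s.$$

The value $r=3$ would force $D=3$ and $N_0=0$. So $r\le2$, and $S$ has $r$ points above $0$, each of index $1$. The indices of its points above $1$ form a partition of $s$ with no part equal to $l$. Its remaining points are the poles, whose orders form a partition of $D$.

Table 3 lists all the possibilities, writing 1128 for $1+1+2+8$. Starred entries are treated in §4.4.

**Table 3.**

| $l$ | $N_1$ | $D$ | Differences at non-poles | Pole orders |
|---|---|---|---|---|
| 3 | 4 | 12 | none | $1119^c$, $1128^b$, $1137^b$, $1146^b$, $1155$, $1227^a$, $1236$, $1245$, $1335^a$, $1344^a$, $2226^a$, $2235^a$, $2244$, $2334^a$, $3333^c$ |
| 3 | 3 | 10 | 1/3 | $118$, $127$, $136$, $145$, $226^a$, $235$, $244^a$, $334^a$ |
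| 3 | 3 | 9 | 1/2 | $117$, $126$, $135$, $144^a$, $225^a$, $234$, $333^a$ |
| 3 | 2 | 8 | 2/3 | $116^b$, $125$, $134$, $224^b$, $233^b$ |
| 3 | 2 | 8 | 1/3, 1/3 | $17$, $26^b$, $35^b$, $44$ |
| 3 | 2 | 7 | 1/2, 1/3 | $16$, $25$, $34$ |
| 3 | 2 | 6 | 1/2, 1/2 | $15$, $24^b$, $33$ |
| 3 | 1 | 6 | 1/3, 2/3 | $15$, $24$, $33^a$ |
| 3 | 1 | 6 | 1/3, 1/3, 1/3 | $6^c$ |
| 3 | 1 | 5 | 1/2, 2/3 | $14$, $23$ |
| 3 | 1 | 5 | 1/2, 1/3, 1/3 | $5$ |
| 3 | 1 | 4 | 1/2, 1/2, 1/3 | $4$ |
| 4 | 2 | 8 | none | $1115^c$, $1124^b$, $1133$, $1223^a$, $2222^\ast$ |
| 4 | 1 | 6 | 2/4 | $114^b$, $123$, $222^a$ |
| 4 | 1 | 6 | 1/4, 1/4 | $15$, $24^b$, $33$ |
| 4 | 1 | 5 | 1/2, 1/4 | $14$, $23$ |
| 4 | 1 | 4 | 1/2, 1/2 | $13$, $22^\ast$ |
| 5 | 1 | 6 | 1/5 | $114$, $123$, $222^a$ |
| 5 | 1 | 5 | 1/2 | $113$, $122^\ast$ |
| 6 | 1 | 6 | none | $1113^c$, $1122^\ast$ |

### 4.3. Substitution

There are 38 unmarked patterns in Table 3, and four more with $N_1=0$. We substitute each into (L) or (Q), taking $x_1,\dots,x_4$ in the order printed.

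**Twelve patterns form Table 1.** Each row records $U$, $V$ and the solution $t$ of (L). For $\delta=1/6$, poles of orders $2,3,\dots,7$ have

$$\nu=3,\quad 6,\quad \tfrac{48}5,\quad \tfrac{150}{11},\quad 18,\quad \tfrac{294}{13}.$$

For example, in P30 we have $(e_i)=(\frac12,\frac13,\frac12,\frac23)$. So $U=\frac{24}5-2=\frac{14}5$ and $V=\frac16(6+\frac{48}5)=\frac{13}5$, giving $t=\frac1{28}$.

**Fourteen patterns form the rows of Table 2 that do not refer to §4.4.** Here $c_1=c_2$, so (Q) reads $\tau=c_1/c_3$. For example, in P45 we have $e=\frac56$. So $c_1=\frac12(\frac{29}{12}-\frac76)=\frac58$ and $c_3=\frac65(\frac{37}{30}-\frac76)=\frac2{25}$, giving $\tau=\frac{125}{16}$.

**Three more patterns are settled by (Q).**

- For $(\alpha,\alpha,3\alpha,3\alpha)$, with $\delta=\frac14$, we get $(c_i)=(\frac89,\frac89,9)$. So $\tau=\frac8{81}$, which is case (iv).
- For $(\frac12,\frac14,\alpha,4\alpha)$, with $\delta=\frac14$, we get $(c_i)=(\frac34,\frac3{16},\frac{15}{16})$. So $5t^2-2t+1=0$, and $1/t=1+2\mathrm i$ up to conjugation.
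- For $(\frac12,\frac13,\alpha,6\alpha)$, with $\delta=\frac16$, we get $(c_i)=(\frac34,\frac49,\frac7{36})$. So $7t^2+4t+16=0$, and $1/t=(1+3\omega)/4$ up to conjugation.

The last two give the values of $j$ in (vi).

**The remaining thirteen patterns form Table 4**, where we again use (L). Note that $j(2)=1728$, $j(\frac14)=j(\frac34)=35152/9$, and $j(\frac89)=j(\frac98)=1556068/81$.

**Table 4.**

| Pattern | $\delta$ | $U$ | $V$ | $t$ | Outcome |
|---|---|---|---|---|---|
| 1/2, β, 2β, 3α | 1/3 | 3 | 3/2 | 1/4 | (iii) |
| β, α, 2β, 2α | 1/2 | 4/3 | −5/3 | 9/8 | (iv) |
| β, α, 3β, 3α | 1/3 | 9/4 | −7/4 | 8/9 | (iv) |
| 2β, 2α, 2β, 2α | 1/3 | 8/5 | −24/5 | 2 | (i) |
| 2α, 4α, 2α, 4α | 1/6 | 27/5 | −81/5 | 2 | (i) |
| α, 2α, 3α, 6α | 1/6 | 9 | −7 | 8/9 | (iv) |
| 1/3, 2/3, 2α, 4α | 1/6 | 27/5 | −21/5 | 8/9 | (iv) |
| 1/2, α, 2α, 6α | 1/6 | 12 | 6 | 1/4 | (iii) |
| 1/2, 2α, 3α, 4α | 1/6 | 14/5 | −7/5 | 3/4 | (iii) |
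| 2/4, α, 2α, 3α | 1/4 | 40/21 | 20/21 | 1/4 | (iii) |
| α, 2α, 4α, 5α | 1/6 | 162/55 | −378/55 | 5/3 | impossible |
| 1/3, α, 3α, 6α | 1/6 | 9 | 3 | 1/3 | impossible |
| 2/3, α, 3α, 4α | 1/6 | 14/5 | 34/5 | −5/7 | impossible |

The last three rows contradict (Q). Their triples $(c_i)$ are

$$(\tfrac2{25},\tfrac{91}{50},\tfrac{339}{50}),\qquad(\tfrac49,\tfrac7{36},\tfrac{15}4),\qquad(\tfrac{16}{27},0,\tfrac{14}3),$$

so (Q) would read $-\frac{27}{25}=-\frac{113}{15}$, $\ \frac5{18}=\frac56$ and $-\frac{80}{189}=-\frac{40}7$, respectively.

### 4.4. Five elementary cases

It remains to treat the four starred patterns and the pattern with $(k,l)=(3,4)$. If $x_1,x_2$ are the roots of a quadratic $q$ of discriminant $\Delta$, the definition of the cross-ratio gives

$$\tau=-\frac{q(x_3)\,q(x_4)}{\Delta\,(x_3-x_4)^2}. \tag{8}$$

**Pole orders 2222.** All zeros and poles are double, so $\varphi=\psi^2$ with $\deg\psi=4$. Only two points lie above $1$, so $\psi$ takes each of the values $\pm1$ at a single point. Hence $(\psi-1)/(\psi+1)=x^4$ in a suitable coordinate. Then $S=\{\pm1,\pm\mathrm i\}$, which is case (i).

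**Pole orders 22, 122 and 1122.** Here $D=l=4,5,6$, respectively. Put the single point above $1$ at infinity. Then $T=2(1+\varphi)/(1-\varphi)$ is a polynomial of degree $D$. The polynomial $T^2-4$ has $D-1$ double roots and two simple roots. Place the simple roots at $\pm2$. Comparing roots and leading coefficients gives Chebyshev's equation

$$(x^2-4)\,T'^2=D^2(T^2-4),$$

so $T(2\cos\vartheta)=\pm2\cos D\vartheta$. The double roots $2\cos(n\pi/D)$, for $0<n<D$, are thus alternately zeros and poles of $\varphi$.

The set $S$ consists of $\pm2$ and the two double poles. Up to $x\mapsto-x$, these poles are the roots of $x^2-2$, $x^2+x-1$ and $x^2-1$, respectively. By (8), $\tau=-\frac1{32}$, $-\frac1{16}$ and $-\frac9{64}$. These are P37, P42 and case (iv).

**The pattern $(\alpha,\alpha,1/3,2\alpha)$.** Put the single point above $1$ at infinity, the triple zero at $0$, and the double pole at $1$. Then $T=\varphi/(\varphi-1)$ is a quartic polynomial with $T(0)=0$, $T(1)=1$, and $T'$ proportional to $x^2(x-1)$. Hence

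$$T=x^3(4-3x),\qquad 1-T=(x-1)^2(3x^2+2x+1).$$

The set $S$ consists of $4/3$, $1$ and the roots of $3x^2+2x+1$. By (8), $\tau=243/4$, which is P50.

Every pattern has now been treated, and the theorem is proved. ∎

## References

[Dr] V. A. Dremov, *Calculation of two Belyi pairs*, arXiv:0811.3819.

[He] S. Herfurtner, *Elliptic surfaces with four singular fibres*, Math. Ann. 291 (1991), 319–342.

[HV] M. van Hoeij and R. Vidunas, *Algorithms and differential relations for Belyi functions*, arXiv:1305.7218.

[Ku] K. Kuiken, *Heun's equation and the hypergeometric equation*, SIAM J. Math. Anal. 10 (1979), 655–657.

[Ma] R. S. Maier, *On reducing the Heun equation to the hypergeometric equation*, J. Differential Equations 213 (2005), 171–203.

[MP] M. Mulase and M. Penkava, *Ribbon graphs, quadratic differentials on Riemann surfaces, and algebraic curves defined over $\overline{\mathbb Q}$*, Asian J. Math. 2 (1998).

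[MR] H. Movasati and S. Reiter, *Heun equations coming from geometry*, arXiv:0902.0760.

[VF1] R. Vidunas and G. Filipuk, *Parametric transformations between the Heun and Gauss hypergeometric functions*, Funkcial. Ekvac. 56 (2013), 271–321; arXiv:0910.3087.

[VF2] R. Vidunas and G. Filipuk, *A classification of coverings yielding Heun-to-hypergeometric reductions*, Osaka J. Math. 51 (2014), 867–903; arXiv:1204.2730.
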